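\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introquest}[introthm]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\hcat}{hcat}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Am}{\mathrm{Am}}
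\newcommand{\El}{\mathrm{El}}
\newcommand{\Nd}{\mathrm{Nd}}
\newcommand{\amcat}{\cat_{\Am}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Amenable category and duality]{Amenable category of duality groups,\\ mapping class groups, and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a duality group with a non-zero $L^2$-Betti number, in
  any degree, has maximal amenable category. We determine the amenable
  category of all mapping class groups of finite type and of all
  lattices in semisimple linear Lie groups without compact factors: it
  is the virtual cohomological dimension plus one. Applications concern
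  actions on low-dimensional complexes, the monotonicity problem, and
  minimal volume entropy.
\end{abstract}

\maketitle

\section{Introduction}

The amenable category~$\amcat Y$ of a space~$Y$ is the least number of
open sets that cover~$Y$ and whose path components have amenable
$\pi_1$-image in~$Y$~\cite{GGH,CLM}. For a group~$\Gamma$, we
write~$\amcat\Gamma:=\amcat B\Gamma$. This number bounds the amenable
category of every connected CW-complex with fundamental
group~$\Gamma$, and it is at most~$\cd\Gamma+1$.

The standard lower bounds come from vanishing theorems. We have
$\amcat\Gamma\geq k+1$ if the comparison map from bounded cohomology
is non-zero in degree~$k$ (Gromov~\cite{Gromov}) or if the $k$-th
$L^2$-Betti number is non-zero (Sauer~\cite{Sauer}). Capovilla, L\"oh,
and Moraschini described~$\amcat$ through classifying spaces of
families and deduced a bound in terms of Bredon
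cohomology~\cite[Section~7]{CLM}. Espinosa Baro and Mescher
characterised maximality by the top power of a relative Berstein
class~\cite{EM}. All of these need a non-zero class in the degree to be
detected, and for many central examples no such class was known.
Existing computations concern, for instance, $3$-manifolds~\cite{GGH},
geometric $4$-manifolds~\cite{CCN}, and right-angled Artin groups and
their kernels~\cite{Li,FHL}.

This article is guided by two questions.

\begin{introquest}\label{q:max}
  Which groups satisfy $\amcat\Gamma=\vcd\Gamma+1$\,? Do mapping class
  groups and arithmetic groups have this property?
\end{introquest}

\begin{introquest}[{\cite[Question~1]{CLM}}]\label{q:mono}
  Does a degree-one map $M\to N$ of oriented closed connected manifolds
  force $\amcat M\geq\amcat N$\,?
\end{introquest}

\subsection{Small amenable category and duality}

We define the \emph{depth} of a group by
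\[ \depth\Gamma:=\inf\bigl\{i\in\N\bigm| H^i(\Gamma;\Q\Gamma)\neq0\bigr\}. \]
For a duality group in the sense of Bieri and Eckmann~\cite{BE}, the
depth is the cohomological dimension.

\begin{introthm}[Corollary~\ref{cor:l2}]\label{thm:A}
  Let $\Gamma$ be a group of type~$\mathrm{FP}_\infty$ over~$\Q$ that has
  a non-zero $L^2$-Betti number. Then
  \[ \amcat\Gamma\geq\depth\Gamma+1. \]
  In particular, if $\Gamma$ is a duality group, then
  $\amcat\Gamma=\cd\Gamma+1$.
\end{introthm}

The degree of the non-zero $L^2$-Betti number plays no role. For
fundamental groups of closed aspherical manifolds, the last statement
is due to Sauer~\cite[Theorem~B]{Sauer}.

\subsection{Mapping class groups and lattices}

Let $\Mod_{g,p}$ be the pure mapping class group of the oriented
surface of genus~$g$ with $p$~punctures. We always assume
that~$3g-3+p\geq1$.

\begin{introthm}[Corollary~\ref{cor:mcg}]\label{thm:B}
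  Every subgroup~$\Gamma$ of finite index in~$\Mod_{g,p}$ satisfies
  \[ \amcat\Gamma=\vcd\Gamma+1=
     \begin{cases}
       4g-4 & \text{if $p=0$,}\\
       4g-3+p & \text{if $g\geq1$ and $p\geq1$,}\\
       p-2 & \text{if $g=0$.}
     \end{cases}
  \]
\end{introthm}

\begin{introthm}[Section~\ref{sec:lattices}]\label{thm:C}
  Let $\Gamma$ be a lattice in a connected semisimple linear Lie group
  without compact factors. Then
  \[ \amcat\Gamma=\vcd\Gamma+1. \]
  For example, $\amcat\SL_n(\Z)=\binom n2+1$.
\end{introthm}

The classical vanishing theorems do not give these values. The
$L^2$-Betti numbers of~$\Mod_{g,0}$ are concentrated in
degree~$3g-3$~\cite{Kida}, which gives only the bound~$3g-2$. Those
of~$\SL_n(\Z)$ all vanish for~$n\geq3$~\cite{Borel}. Moreover, both
groups have trivial real cohomology in degree~$\vcd$~\cite{CFP,LeeSz}.
For cocompact lattices, the lower bound in Theorem~\ref{thm:C} was
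known from the positivity of simplicial
volume~\cite{LafontSchmidt,Bucher}. Our proof does not use that result.

\subsection{Larger families of subgroups}

The lower bounds hold for families that are much larger than the
amenable one. In terms of group actions, we obtain the following.

\begin{introthm}[Theorem~\ref{thm:mcg}, Theorem~\ref{thm:arith}]\label{thm:D}
  Let $K$ be a $\Q$-acyclic $\Gamma$-CW-complex with~$\dim K<\vcd\Gamma$.
  \begin{enumerate}
  \item If $\Gamma$ has finite index in~$\Mod_{g,p}$, then some isotropy
    group of~$K$ is neither reducible nor virtually cyclic.
  \item If $\Gamma$ is an infinite arithmetic subgroup of a connected
    almost $\Q$-simple group~$\bG$, then some isotropy group of~$K$ is
    Zariski dense in~$\bG$.
  \end{enumerate}
\end{introthm}

No cocompactness, local finiteness, or curvature condition is imposed
on~$K$.

\subsection{Monotonicity and minimal volume entropy}

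Capovilla, L\"oh, and Moraschini constructed targets for which
Question~\ref{q:mono} has a positive answer and whose fundamental
groups are those of closed hyperbolic manifolds of dimension $2$
or~$3$~\cite[Theorem~4]{CLM}. We do not settle Question~\ref{q:mono} in
general. We obtain such targets for all the groups above, and for all
non-zero degrees.

\begin{introcor}[Section~\ref{sec:appl}]\label{cor:E}
  Let $\Gamma$ be as in Theorem~\ref{thm:B} or Theorem~\ref{thm:C} and
  let $\nu:=\vcd\Gamma\geq1$.
  \begin{enumerate}
  \item Let $N$ be an oriented closed connected manifold with
    $\pi_1(N)\cong\Gamma$ and $(\nu-1)$-connected universal covering.
    If an oriented closed connected manifold~$M$ admits a map of
    non-zero degree to~$N$, then
    \[ \amcat M\geq\amcat N=\nu+1. \]
    Such manifolds~$N$ exist in every dimension~$n\geq\max\{2\nu,4\}$.
  \item Let $\nu\geq3$. Every connected finite $\nu$-dimensional
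    simplicial complex with fundamental group~$\Gamma$ and
    $(\nu-1)$-connected universal covering has positive minimal volume
    entropy.
  \end{enumerate}
\end{introcor}

\subsection{Methods}

If the category does not exceed the depth, then the cells with finite
isotropy can be removed, at chain level, from the nerve of a cover
(Theorem~\ref{thm:depth}). The terminology is borrowed from the
inequality between depth and category in rational homotopy
theory~\cite{FHJLT}. The results of Cheeger and Gromov~\cite{CG} then
give Theorem~\ref{thm:A}. Avramidi used $L^2$-cohomology in a related
way to study the ends of moduli spaces and of locally symmetric
spaces~\cite{Avramidi}.

Arithmetic groups are often $L^2$-acyclic and need a different
argument. To each proper rational subgroup we attach a convex subset of
the symmetric space that avoids a fixed orbit. These sets produce a
cocycle on the product of the classifying space of the family with the
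cone on the Tits building, and a degree computation detects this
cocycle. Deforming a manifold into minimal sets of isometries and then
comparing degrees is an idea that appears, for closed manifolds and
abelian subgroups, in work of Cao, Cheeger, and Rong~\cite{CCR}.

\subsection*{Organisation of this article}

Section~\ref{sec:cat} introduces a homological version of category.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:depth}. Mapping class
groups are treated in Section~\ref{sec:mcg}, arithmetic groups in
Section~\ref{sec:arith}, and general lattices in
Section~\ref{sec:lattices}. Section~\ref{sec:appl} contains the proof
of Corollary~\ref{cor:E}.

\section{Category and chain complexes}\label{sec:cat}

We fix notation and introduce a lower bound for category that is
defined by chain maps.

\subsection{Category}

A \emph{family} of subgroups of~$\Gamma$ is a non-empty set~$F$ of
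subgroups that is closed under conjugation and under passing to
subgroups. If $Y$ is a connected CW-complex with fundamental
group~$\Gamma$, then $\cat_FY$ is the least cardinality of an open
cover such that all path components of its members have $\pi_1$-image
in~$F$. Thus, as in~\cite{CLM}, a point has category~$1$. We
set~$\cat_F\Gamma:=\cat_FB\Gamma$.

\begin{prop}[{\cite[Lemma~7.6]{CLM}}]\label{prop:nerve}
  Let $n\in\N_{\geq1}$. Then $\cat_FY\leq n$ if and only if the
  universal covering of~$Y$ admits a $\Gamma$-map to a
  $\Gamma$-CW-complex of dimension at most~$n-1$ with isotropy groups
  in~$F$.
\end{prop}

\begin{rem}\label{rem:upper}
  Consequently, if $\Gamma$ acts on a contractible $d$-dimensional
  $\Gamma$-CW-complex with finite isotropy groups, then
  $\amcat\Gamma\leq d+1$. We also have $\amcat\Gamma\leq\cd\Gamma+1$,
  because the right-hand side is the Lusternik--Schnirelmann category
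  of~$B\Gamma$, by the theorems of Eilenberg--Ganea~\cite{EG} and
  Stallings--Swan.
\end{rem}

We write~$E_F\Gamma$ for the classifying space of the family~$F$. As a
model, we always use the join of countably many copies of the
$\Gamma$-set~$\coprod_{H\in F}\Gamma/H$. This is a contractible
simplicial $\Gamma$-CW-complex with isotropy groups in~$F$, and the
fixed set of every member of~$F$ is contractible. Every
$\Gamma$-CW-complex with isotropy groups in~$F$ admits a cellular
$\Gamma$-map to it.

\subsection{Homological category}

Chain complexes are cellular and have rational coefficients. We
put~$P_*:=C_*(E\Gamma)$. For a $\Gamma$-CW-complex~$K$, an
\emph{augmented chain map}~$P_*\to C_*(K)$ is a $\Q\Gamma$-chain map
that commutes with the augmentations to~$\Q$. If $K$ is $\Q$-acyclic,
then such a map exists and is unique up to $\Q\Gamma$-chain homotopy.
In particular, for every $\Q\Gamma$-module~$V$ there is a canonical map
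\[ \res^n_V\colon H^n\bigl(\Hom_{\Q\Gamma}(C_*(E_F\Gamma),V)\bigr)\to H^n(\Gamma;V). \]

\begin{defi}
  The \emph{homological $F$-category}~$\hcat_F\Gamma$ is the infimum of
  all~$n\in\N_{\geq1}$ for which there is an augmented chain
  map~$P_*\to C_*(K)$, where $K$ is a $\Gamma$-CW-complex of dimension
  at most~$n-1$ with isotropy groups in~$F$.
\end{defi}

\begin{lemma}\label{lem:char}
  Let $n\in\N_{\geq1}$ and $E:=E_F\Gamma$. The following are equivalent:
  \begin{enumerate}
  \item We have $\hcat_F\Gamma\leq n$.
  \item There is an augmented chain map~$P_*\to C_*(E^{(n-1)})$.
  \item The map~$\res^n_V$ is zero for every $\Q\Gamma$-module~$V$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The universal property of~$E$ shows that (1) and~(2) are equivalent.
  A map as in~(2) computes~$\res_V^n$ and vanishes in degree~$n$. Hence,
  (2) implies~(3).

  Assume~(3). Let $f\colon P_*\to C_*(E)$ be an augmented chain map and
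  let $V:=\partial C_n(E)$. The map~$\partial\colon C_n(E)\to V$ is a
  cocycle, so $\partial f_n=u\partial$ for some
  $\Q\Gamma$-map~$u\colon P_{n-1}\to V$. We keep~$f_i$ for~$i<n-1$,
  replace $f_{n-1}$ by~$f_{n-1}-u$, and take zero in higher degrees. As
  the values of~$u$ are boundaries, this is a map as in~(2).
\end{proof}

\begin{lemma}\label{lem:basic}
  Let $F$ be a family of subgroups of~$\Gamma$ and let $m,n\in\N_{\geq1}$.
  \begin{enumerate}
  \item We have $\hcat_F\Gamma\leq\cat_F\Gamma$.
  \item If $K$ is a $\Q$-acyclic $\Gamma$-CW-complex with isotropy
    groups in~$F$, then $\hcat_F\Gamma\leq\dim K+1$.
  \item If $\Lambda\subset\Gamma$ is a subgroup and $F'$ consists of the
    members of~$F$ contained in~$\Lambda$, then
    $\hcat_{F'}\Lambda\leq\hcat_F\Gamma$.
  \item Let $\Gamma$ and $\Lambda$ be of type~$\mathrm{FP}_\infty$
    over~$\Q$. If $\hcat_{\Am}\Gamma>m$ and $\hcat_{\Am}\Lambda>n$, then
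    $\hcat_{\Am}(\Gamma\times\Lambda)>m+n$.
  \item Let $Y$ be a connected CW-complex and let $q\colon Y\to B\Gamma$
    be a map that is injective on~$H^n(\,\cdot\,;V)$ for every
    $\Q\Gamma$-module~$V$. If $\hcat_{\Am}\Gamma>n$, then $\amcat Y>n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~(1) follows from Proposition~\ref{prop:nerve} and cellular
  approximation. Parts (2) and~(3) are immediate from the definition.

  \emph{Ad~4.} The product~$E_{\Am}\Gamma\times E_{\Am}\Lambda$ is a
  classifying space for the amenable subgroups of~$\Gamma\times\Lambda$.
  By Lemma~\ref{lem:char}, there are non-zero classes
  in~$H^m(\Gamma;V)$ and~$H^n(\Lambda;W)$, for suitable $V$ and~$W$,
  that lie in the images of the restriction maps. Their cross product
  lies in the image of~$\res^{m+n}_{V\otimes W}$. It is non-zero by the
  K\"unneth theorem over~$\Q$, applied to resolutions of finite type.

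  \emph{Ad~5.} Suppose that $\amcat Y\leq n$, and let $\widetilde Y\to K$
  be as in Proposition~\ref{prop:nerve}. We let $\pi_1(Y)$ act
  on~$E:=E_{\Am}\Gamma$ through~$\pi_1(q)$. Amenable subgroups have
  amenable images and hence contractible fixed sets in~$E$. So there is
  an equivariant map~$K\to E^{(n-1)}$. All equivariant
  maps~$\widetilde Y\to E$ are equivariantly homotopic. Therefore
  $q^*\circ\res^n_V=0$ for all~$V$, which contradicts
  Lemma~\ref{lem:char}.
\end{proof}

\section{Small amenable category and depth}\label{sec:depth}

We now prove Theorem~\ref{thm:A}. For a $\Gamma$-CW-complex~$E$, let
$E^\infty$ be the subcomplex of all points with infinite isotropy
group.

\subsection{Removing the cells with finite isotropy}

\begin{thm}\label{thm:depth}
  Let $\Gamma$ be of type~$\mathrm{FP}_\infty$ over~$\Q$, let $F$ be a
  family of subgroups, and let $E:=E_F\Gamma$. If there is an~$n\in\N$
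  with
  \[ \hcat_F\Gamma\leq n\leq\depth\Gamma, \]
  then there is an augmented chain map~$P_*\to C_*(E^\infty)$.
\end{thm}

\begin{proof}
  Let $K:=E^{(n-1)}$ and let $f\colon P_*\to C_*(K)$ be an augmented
  chain map (Lemma~\ref{lem:char}). The complex~$D_*:=C_*(K,K^\infty)$
  is concentrated in degrees~$0,\dots,n-1$. Each~$D_k$ is a sum of
  modules~$\Q[\Gamma/H]$ with $H$~finite and is thus projective. By the
  finiteness assumption, $H^*(\Gamma;\,\cdot\,)$ commutes with direct
  sums. Hence,
  \[ H^k(\Gamma;D_k)=0\qquad\text{for all~$k\in\N$.} \]

  It follows that every $\Q\Gamma$-chain map~$\varphi\colon P_*\to D_*$
  is null-homotopic. Indeed, let $k$ be maximal with~$\varphi_k\neq0$.
  Then $\varphi_k\partial=\partial\varphi_{k+1}=0$, so
  $\varphi_k=h\partial$ for some~$h\colon P_{k-1}\to D_k$, where
  $P_{-1}=0$. The map~$\varphi-\partial h-h\partial$ vanishes in all
  degrees~$\geq k$, and we continue by descending induction.

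  We apply this to the composition of~$f$ with the
  projection~$C_*(K)\to D_*$. As $P_*$ is projective, a null-homotopy of
  this composition lifts to maps~$\tilde h\colon P_*\to C_{*+1}(K)$.
  Then $f-\partial\tilde h-\tilde h\partial$ is an augmented chain map
  with values in~$C_*(K^\infty)$.
\end{proof}

\subsection{Using $L^2$-Betti numbers}

We use L\"uck's dimension function for modules over the group von
Neumann algebra~$\mathcal N\Gamma$. It is additive on exact sequences
and on arbitrary direct sums, and
$\dim H_q(H;\mathcal N\Gamma)=b_q^{(2)}(H)$ for every
subgroup~$H\subset\Gamma$~\cite[Chapter~6]{Lueck}. If $H$ has an
infinite amenable normal subgroup, then all its $L^2$-Betti numbers
vanish~\cite{CG}\cite[Theorem~7.2]{Lueck}.

\begin{lemma}\label{lem:l2}
  Let $Y$ be a $\Gamma$-CW-complex each of whose isotropy groups has an
  infinite amenable normal subgroup. If there is an augmented chain
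  map~$s\colon P_*\to C_*(Y)$, then all $L^2$-Betti numbers of~$\Gamma$
  vanish.
\end{lemma}

\begin{proof}
  Let $Q_*:=P_*\otimes C_*(Y)$, with the diagonal action. Filtering~$Y$
  by skeleta gives a first quadrant spectral sequence
  \[ E^1_{p,q}=\bigoplus_{c}H_q(\Gamma_c;\mathcal N\Gamma)
     \Longrightarrow H_{p+q}(\mathcal N\Gamma\otimes_{\Q\Gamma}Q_*), \]
  where $c$ runs through representatives of the orbits of $p$-cells. All
  terms on the left have dimension zero. Hence, so do all terms on the
  right.

  Let $\Delta\colon P_*\to P_*\otimes P_*$ be a diagonal approximation
  and let $\varepsilon$ be the augmentation of~$C_*(Y)$. The composition
  \[ P_*\xrightarrow{(\id\otimes s)\circ\Delta}Q_*
     \xrightarrow{\id\otimes\varepsilon}P_* \]
  is augmented and so is homotopic to the identity. Thus,
  $H_*(\Gamma;\mathcal N\Gamma)$ is a direct summand of a module of
  dimension zero.
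\end{proof}

\begin{cor}\label{cor:l2}
  Let $\Gamma$ be of type~$\mathrm{FP}_\infty$ over~$\Q$ and suppose that
  some $L^2$-Betti number of~$\Gamma$ is non-zero. Then
  \[ \amcat\Gamma\geq\hcat_{\Am}\Gamma\geq\depth\Gamma+1. \]
  If $\Gamma$ is a duality group, then all three numbers
  equal~$\cd\Gamma+1$.
\end{cor}

\begin{proof}
  If the second inequality failed, then Theorem~\ref{thm:depth} and
  Lemma~\ref{lem:l2}, with~$Y=(E_{\Am}\Gamma)^\infty$, would show that
  all $L^2$-Betti numbers vanish. A duality group is of
  type~$\mathrm{FP}$ and has depth~$\cd\Gamma$. So the last claim
  follows from Remark~\ref{rem:upper}.
\end{proof}

\begin{example}
  Both hypotheses of the last statement are needed. Let $n\geq2$. The
  group~$\Z^n*\Z^n$ has non-zero first $L^2$-Betti number, and
  $F_2\times\Z^{n-1}$ is a duality group. Both have cohomological
  dimension~$n$. Both act on trees with abelian isotropy groups and
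  therefore have amenable category~$2$.
\end{example}

\subsection{Convergence groups}

Theorem~\ref{thm:depth} also applies to certain $L^2$-acyclic groups.
The next statement covers non-elementary relatively hyperbolic duality
groups, and we will use it for lattices of rank one.

\begin{cor}\label{cor:conv}
  Let $\Gamma$ be a duality group that acts as a non-elementary
  convergence group on a compact metrisable space. Then
  \[ \hcat_{\Am}\Gamma=\amcat\Gamma=\cd\Gamma+1. \]
\end{cor}

\begin{proof}
  We use the basic theory of convergence groups~\cite{Tukia}. The limit
  set of an infinite amenable subgroup has one or two points, and it
  does not change on passing to an infinite subgroup. The limit set
  of~$\Gamma$ is infinite, and the action on it is minimal.

  Let $Y:=(E_{\Am}\Gamma)^\infty$. If $\hcat_{\Am}\Gamma\leq\cd\Gamma$,
  then Theorem~\ref{thm:depth} provides a non-zero invariant element
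  of~$H_0(Y)=\Q[\pi_0(Y)]$. So some component of~$Y$ has finite orbit.
  All isotropy groups in one component have the same limit set. We thus
  obtain a finite non-empty invariant subset of the limit set
  of~$\Gamma$, which is impossible.
\end{proof}

\section{Mapping class groups}\label{sec:mcg}

By Harer's theorem~\cite{Harer}, the torsion-free subgroups of finite
index in~$\Mod_{g,p}$ are duality groups. Their dimension is~$4g-5$ if
$p=0$, it is~$4g-4+p$ if $g,p\geq1$, and it is~$p-3$ if~$g=0$. Their
Euler characteristic is non-zero~\cite{HZ}, so they have a non-zero
$L^2$-Betti number. Hence, Corollary~\ref{cor:l2} applies to them. We
prove a stronger statement.

A \emph{curve} is an isotopy class of essential non-peripheral simple
closed curves. A subgroup is \emph{reducible} if it preserves a
non-empty set of pairwise disjoint curves. Let $\El$ be the family of
subgroups that are reducible, finite, or virtually infinite cyclic.

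\begin{thm}\label{thm:mcg}
  If $\Gamma$ has finite index in~$\Mod_{g,p}$, then
  $\hcat_{\El}\Gamma\geq\vcd\Gamma+1$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:basic}.3, we may assume that $\Gamma$ acts trivially
  on the first homology of the surface with $\Z/3$-coefficients. We use
  the following facts from Ivanov's book~\cite{Ivanov}.
  \begin{itemize}
  \item The group~$\Gamma$ is torsion-free. If an element of~$\Gamma$
    preserves a set of disjoint curves, then it fixes each of them.
  \item For~$H\subset\Gamma$, let $\sigma(H)$ be the set of $H$-fixed
    curves that have intersection number zero with every $H$-fixed
    curve. If $H$ is non-trivial and reducible, then $\sigma(H)$ is
    non-empty.
  \item Every other non-trivial member~$H$ of~$\El$ is generated by a
    pseudo-Anosov element. The pair~$\ell(H)$ of its invariant
    projective measured foliations has infinite cyclic stabiliser
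    in~$\Gamma$.
  \end{itemize}
  Let $\mathcal C$ be the simplicial complex whose simplices are the
  non-empty sets of pairwise disjoint curves, and let $\mathcal Z$ be
  the discrete set of all pairs~$\ell(H)$. The stabiliser of a simplex
  of~$\mathcal C$ has a non-trivial power of a Dehn twist in its centre.
  So every isotropy group of~$\mathcal C\sqcup\mathcal Z$ has an
  infinite abelian normal subgroup.

  Let $Y:=(E_{\El}\Gamma)^\infty$. We construct a
  $\Gamma$-map~$Y\to\mathcal C\sqcup\mathcal Z$. The barycentre of a
  simplex with stabiliser~$H$ is sent to the barycentre of~$\sigma(H)$
  if $H$ is reducible, and to~$\ell(H)$ otherwise. A flag of simplices
  gives a chain~$H_0\supset\dots\supset H_m$ of non-trivial groups. If
  $H_0$ is not reducible, then all~$\ell(H_i)$ coincide. If $H_0$ is
  reducible, then so are all~$H_i$. In this case, for~$i\leq j$ the
  curves of~$\sigma(H_i)$ are $H_j$-fixed and hence do not cross those
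  of~$\sigma(H_j)$. So $\bigcup_i\sigma(H_i)$ is a simplex
  of~$\mathcal C$. In both cases, the map extends affinely over the
  corresponding simplex of the barycentric subdivision.

  If $\hcat_{\El}\Gamma\leq\cd\Gamma$, then Theorem~\ref{thm:depth} gives
  an augmented chain map to~$C_*(Y)$ and hence one
  to~$C_*(\mathcal C\sqcup\mathcal Z)$. By Lemma~\ref{lem:l2}, the Euler
  characteristic of~$\Gamma$ vanishes. This is a contradiction.
\end{proof}

Together with Lemma~\ref{lem:basic}.2, this proves
Theorem~\ref{thm:D}.1.

\begin{cor}\label{cor:mcg}
  If $\Gamma$ has finite index in~$\Mod_{g,p}$, then
  \[ \hcat_{\Am}\Gamma=\amcat\Gamma=\vcd\Gamma+1. \]
\end{cor}

\begin{proof}
  For the lower bound, we apply Corollary~\ref{cor:l2} to a torsion-free
  subgroup of finite index and use Lemma~\ref{lem:basic}.3. Aramayona
  and Mart\'inez-P\'erez showed that $\Mod_{g,p}$ has a classifying
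  space for proper actions of dimension~$\vcd\Mod_{g,p}$~\cite{AMP}.
  This gives the upper bound (Remark~\ref{rem:upper}).
\end{proof}

\section{Arithmetic groups}\label{sec:arith}

Throughout this section, $\bG$ is a connected semisimple almost
$\Q$-simple algebraic group such that $\bG(\R)$ is non-compact. We
write~$r$ for its $\Q$-rank and $\fg$ for the Lie algebra of~$\bG(\R)$.
We view the symmetric space~$X$ as the space of Cartan involutions
of~$\fg$, and we put~$d:=\dim X$. Every arithmetic
subgroup~$\Gamma\subset\bG(\Q)$ satisfies~$\vcd\Gamma=d-r$~\cite{BS}.
Let $\Nd$ be the family of subgroups of~$\Gamma$ that are not Zariski
dense in~$\bG$.

\begin{thm}\label{thm:arith}
  Every arithmetic subgroup~$\Gamma\subset\bG(\Q)$ satisfies
  \[ \hcat_{\Am}\Gamma\geq\hcat_{\Nd}\Gamma\geq d-r+1. \]
\end{thm}

By Lemma~\ref{lem:basic}.2, this implies Theorem~\ref{thm:D}.2. The
first inequality holds because amenable subgroups of~$\Gamma$ are
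virtually solvable~\cite{Tits} and so lie in~$\Nd$. For the second one,
Lemma~\ref{lem:basic}.3 allows us to assume that $\Gamma$ is
torsion-free and contained in the identity component of~$\bG(\R)$. We
do so from now on. Then $M:=\Gamma\backslash X$ is an oriented
aspherical manifold.

\subsection{Convex sets attached to algebraic subgroups}

Let $B$ be the Killing form of~$\fg$. A point~$x\in X$, with Cartan
involution~$\theta_x$, defines the inner
product~$-B(\,\cdot\,,\theta_x\,\cdot\,)$ on~$\fg$. We extend both forms
to the exterior powers of~$\fg$ and denote the resulting norms
by~$\|\cdot\|_x$. For the adjoint action of~$g\in\bG(\R)$, we have
$\|gw\|_{gx}=\|w\|_x$. For~$w\in\bigwedge^k\fg$, we set
\[ \delta(w,x):=\|w\|_x^2-|B(w,w)|. \]
This function has the following properties:
\begin{itemize}
\item It is continuous, and $\delta(gw,gx)=\delta(w,x)$.
\item It is non-negative, and it vanishes if $\theta_xw=\pm w$. Indeed,
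  $\theta_x$ is an isometry and
  $|B(w,w)|=|\langle w,\theta_xw\rangle_x|$.
\item It is real analytic and convex in~$x$. Indeed, the geodesics
  through~$x$ are~$t\mapsto\exp(tZ)x$ with~$\theta_xZ=-Z$. Such a~$Z$
  acts by a symmetric operator. If $w=\sum_\mu w_\mu$ is the
  decomposition into eigenvectors, then
  \begin{equation}\label{eq:convex}
    \|w\|^2_{\exp(tZ)x}=\sum_\mu e^{-2\mu t}\,\|w_\mu\|_x^2.
  \end{equation}
\end{itemize}

Let $\bH\subset\bG$ be a non-trivial connected $\R$-subgroup with Lie
algebra~$\fh\subset\fg$. We say that a vector \emph{represents}~$\bH$
if it spans the line~$\bigwedge^{\dim\fh}\fh$. We need two classical
results.
\begin{itemize}
\item (Mostow~\cite{Mostow}; see also~\cite[Theorem~1.9]{BHC}) For every
  finite chain of reductive $\R$-subgroups of~$\bG$, some Cartan
  involution of~$\fg$ preserves all their Lie algebras.
\item (Borel--Tits~\cite{BT}) If $\mathbf U$ is a unipotent
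  $\R$-subgroup of a connected reductive $\R$-group, then some parabolic
  $\R$-subgroup contains the normaliser of~$\mathbf U$ and contains
  $\mathbf U$ in its unipotent radical.
\end{itemize}

\begin{lemma}\label{lem:chain}
  Let $\bH_1\supset\dots\supset\bH_m$ be non-trivial connected
  $\R$-subgroups of~$\bG$, represented by~$w_1,\dots,w_m$. Then
  \[ \inf_{x\in X}\sum_{j=1}^m\delta(w_j,x)=0. \]
\end{lemma}

\begin{proof}
  We use induction on~$m$, the case~$m=0$ being trivial. If all~$\bH_j$
  are reductive, then Mostow's theorem gives a point at which the sum
  vanishes.

  Otherwise, let $i$ be the first index such that $\bH_i$ is not
  reductive, and put~$\bH_0:=\bG$. We apply the Borel--Tits theorem to
  the unipotent radical of~$\bH_i$ inside~$\bH_{i-1}$. This gives a
  parabolic $\R$-subgroup~$\mathbf R\subset\bH_{i-1}$ with
  \[ \bH_i\subset\mathbf R\qquad\text{and}\qquad R_u(\bH_i)\subset R_u(\mathbf R). \]
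  Choose an $\R$-cocharacter~$\lambda$ of~$\bH_{i-1}$ that
  defines~$\mathbf R$. Its centraliser~$\mathbf L$ in~$\bH_{i-1}$ is a
  Levi subgroup of~$\mathbf R$, and its weights on the Lie
  algebra~$\mathfrak n$ of~$R_u(\mathbf R)$ are positive. So, on the Lie
  algebra of~$\mathbf R$, the maps~$\Ad\lambda(t)^{-1}$ converge
  for~$t\to\infty$ to the differential of the
  projection~$\pi\colon\mathbf R\to\mathbf L$.

  The limits~$w_j':=\lim_{t\to\infty}\lambda(t)^{-1}w_j$ therefore exist
  and are as follows.
  \begin{itemize}
  \item If $j<i$, then $w_j'=w_j$. Indeed, $\lambda$ has values in the
    connected reductive group~$\bH_j$, which acts with determinant~$1$
    on its own Lie algebra.
  \item If $j\geq i$ and $\fh_j\cap\mathfrak n\neq0$, then $w_j'=0$. This
    is the case for~$j=i$.
  \item If $j\geq i$ and $\fh_j\cap\mathfrak n=0$, then $w_j'$
    represents~$\pi(\bH_j)\subset\bH_{i-1}$.
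  \end{itemize}
  Thus, the non-zero~$w_j'$ represent a chain of fewer than~$m$ groups.
  Given~$\eta>0$, induction provides an~$x\in X$
  with~$\sum_j\delta(w_j',x)<\eta$. For large~$t$, we obtain
  \[ \sum_j\delta\bigl(w_j,\lambda(t)x\bigr)
     =\sum_j\delta\bigl(\lambda(t)^{-1}w_j,x\bigr)<\eta.\qedhere \]
\end{proof}

Let $\mathcal H$ be the set of non-trivial proper connected
$\Q$-subgroups of~$\bG$. This set is countable. We fix a
$\Gamma$-invariant lattice~$\fg_\Z$ in the rational Lie algebra.
For~$\bH\in\mathcal H$, let $w_{\bH}$ be a generator of the top
exterior power of~$\fh\cap\fg_\Z$, and let
$\delta_{\bH}:=\delta(w_{\bH},\,\cdot\,)$. For~$\gamma\in\Gamma$, we
have~$w_{\gamma\bH\gamma^{-1}}=\pm\gamma w_{\bH}$.

\begin{prop}\label{prop:convex}
  There are a point~$o\in X$ and open convex sets~$C_{\bH}\subset X$,
  for~$\bH\in\mathcal H$, with the following properties:
  \begin{enumerate}
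  \item We have $\gamma C_{\bH}=C_{\gamma\bH\gamma^{-1}}$ for
    all~$\gamma\in\Gamma$.
  \item No~$C_{\bH}$ meets the orbit~$\Gamma o$.
  \item If $\bH_1\supset\dots\supset\bH_m$, then
    $C_{\bH_1}\cap\dots\cap C_{\bH_m}\neq\emptyset$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We first show that no~$\delta_{\bH}$ is constant. Otherwise, fix
  $x\in X$. By~\eqref{eq:convex}, every~$Z$ with~$\theta_xZ=-Z$
  annihilates~$w_{\bH}$ and thus normalises~$\fh$. The subalgebra
  generated by these elements is a non-zero ideal of~$\fg$. The
  normaliser of~$\fh$ is defined over~$\Q$, and hence so is the largest
  ideal of~$\fg$ that it contains. As $\bG$ is almost $\Q$-simple, this
  ideal is~$\fg$. Then $\fh$ is a non-zero proper rational ideal, which
  is impossible.

  By analyticity, the zero sets of the countably many
  functions~$\delta_{\bH}$ have measure zero. We choose~$o$ outside all
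  of them and set
  \[ \varepsilon_{\bH}:=\inf_{\gamma\in\Gamma}\delta_{\bH}(\gamma^{-1}o)
     =\inf_{\gamma\in\Gamma}\bigl(\|\gamma w_{\bH}\|_o^2-|B(w_{\bH},w_{\bH})|\bigr). \]
  Each term equals~$\delta_{\gamma\bH\gamma^{-1}}(o)$ and so is positive.
  The vectors~$\gamma w_{\bH}$ lie in a lattice, so the infimum is
  attained. Hence~$\varepsilon_{\bH}>0$. The sets
  \[ C_{\bH}:=\bigl\{x\in X\bigm|\delta_{\bH}(x)<\varepsilon_{\bH}\bigr\} \]
  are open and convex and satisfy (1) and~(2). Property~(3) follows from
  Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Covering the end}

Let $T$ be the rational Tits building of~$\bG$. It is a simplicial
complex of dimension~$r-1$ and is empty if~$r=0$. Its simplices~$\tau$
correspond to the proper parabolic $\Q$-subgroups~$\bP_\tau$, and
larger simplices correspond to smaller subgroups. The stabiliser
of~$\tau$ in~$\Gamma$ is~$\Gamma\cap\bP_\tau$, and it fixes~$\tau$
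pointwise.

\begin{lemma}\label{lem:cusps}
  There is a locally finite $\Gamma$-equivariant family of open
  sets~$O_v\subset X$, indexed by the vertices of~$T$, such that:
  \begin{enumerate}
  \item The group~$\Gamma$ acts cocompactly on~$X\setminus\bigcup_vO_v$.
  \item If $\tau$ is a non-empty set of vertices with
    $\bigcap_{v\in\tau}O_v\neq\emptyset$, then $\tau$ is a simplex
    of~$T$ and $\bigcap_{v\in\tau}O_v\subset C_{\bP_\tau}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\overline X$ be the Borel--Serre bordification~\cite{BS}. The
  action of~$\Gamma$ on~$\overline X$ is free, proper, and cocompact.
  The boundary is the disjoint union of faces~$e(\mathbf Q)$, one for
  each proper parabolic $\Q$-subgroup. The closure~$F_\tau$
  of~$e(\bP_\tau)$ is the union of the~$e(\mathbf Q)$
  with~$\mathbf Q\subset\bP_\tau$. The sets~$F_v$ form a locally finite
  closed cover of the boundary with nerve~$T$, and
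  $F_\tau=\bigcap_{v\in\tau}F_v$.

  Let $\bP:=\bP_\tau$. We claim that $C_{\bP}\cup\partial\overline X$ is
  a neighbourhood of~$F_\tau$. Let $\mathbf Q\subset\bP$ be a parabolic
  $\Q$-subgroup. Using its rational Langlands decomposition at a base
  point~$x_0$, we write points of~$X$ as~$x=nam\cdot x_0$. The
  group~$\mathbf Q$ acts on the line spanned by~$w_{\bP}$ through a
  $\Q$-rational character~$\chi$. Therefore,
  \[ \delta_{\bP}(x)\leq\|w_{\bP}\|_x^2=\chi(a)^{-2}\,\|w_{\bP}\|_{x_0}^2. \]
  On the split component, $\chi$ is the sum of the roots that occur in
  the unipotent radical of~$\bP$, which is a non-empty sum of positive
  roots. If $x$ tends to a point of~$e(\mathbf Q)$, then the values of
  all simple roots on~$a$ tend to infinity. So $\delta_{\bP}(x)\to0$,
  and the claim follows.

  Choose a $\Gamma$-invariant length metric on~$\overline X$, lifted from
  the compact quotient. Let $O_v$ be the intersection of~$X$ with the
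  open $\eta$-neighbourhood of~$F_v$. This family is locally finite and
  satisfies~(1). Suppose that (2) fails for a sequence~$\eta_k\to0$,
  witnessed by points~$x_k$ and sets~$\tau_k$. After translating and
  passing to a subsequence, $x_k$ converges to some~$x\in\overline X$
  and, by local finiteness, $\tau_k=\tau$ is constant. Then
  $x\in\bigcap_{v\in\tau}F_v$. So $\tau$ is a simplex, and the claim
  gives $x_k\in C_{\bP_\tau}$ for large~$k$. This contradiction shows
  that (2) holds for small~$\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:arith}}

We fix a smooth triangulation of~$M$ and lift it to~$X$, so that we may
take~$P_*=C_*(X)$. Let $E:=E_{\Nd}\Gamma$, let $cT$ be the cone on~$T$
(a point if~$r=0$), and let
\[ L:=E\times cT, \]
with the product cell structure and the diagonal action. Let
$L_0\subset L$ be the subcomplex that consists of~$E\times T$ and of
all cells with non-trivial stabiliser. The action on the cells
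outside~$L_0$ is free.

\smallskip
\emph{Step~1: Subgroups attached to cells.}
To each cell~$c$ of~$L_0$ we assign a group~$\bH_c\in\mathcal H$. If
$c=e\times\tau$ lies in~$E\times T$, then we put~$\bH_c:=\bP_\tau$.
Otherwise, $\bH_c$ is the identity component of the Zariski closure of
the stabiliser~$\Gamma_c$. This group is non-trivial because $\Gamma_c$
is infinite, and it is proper because~$\Gamma_c\in\Nd$. The assignment
is equivariant.

For every flag~$c_0\subset\dots\subset c_m$ of closed cells of~$L_0$,
we have
\begin{equation}\label{eq:flag}
  \bH_{c_0}\supset\dots\supset\bH_{c_m}.
\end{equation}
Indeed, the cells in~$E\times T$ form an initial segment of the flag,
along which the parabolic subgroups decrease. Along the remaining
segment, the stabilisers decrease. Finally, the stabiliser of a cell
with face~$e\times\tau$ lies in~$\bP_\tau$.

\smallskip
\emph{Step~2: A map that avoids the orbit.}
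For a cell~$c$ of~$L_0$, let $D_c$ be the closed star of its barycentre
in the second barycentric subdivision~$L_0''$. Every simplex of~$L_0''$
lies in some~$D_c$. Several of these stars have a common point only if
the corresponding cells form a flag. Moreover, $D_c$ meets a closed
cell only if $c$ is a face of that cell.

For a simplex~$\sigma$ of~$L_0''$, let
\[ C(\sigma):=\bigcap_{c\,:\,\sigma\subset D_c}C_{\bH_c}. \]
By~\eqref{eq:flag} and Proposition~\ref{prop:convex}, this set is
non-empty and convex, hence contractible. If $\sigma'$ is a face
of~$\sigma$, then $C(\sigma')\subset C(\sigma)$. The action
on~$L_0''\times X$ is free. By induction over its skeleta, working with
one cell in each orbit, we find a $\Gamma$-map~$L_0\times X\to X$ that
sends each~$\sigma\times X$ into~$C(\sigma)$. As $X$ is contractible, it
extends to a $\Gamma$-map~$g\colon L\times X\to X$. By construction,
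\begin{equation}\label{eq:carrier}
  g(D_c\times X)\subset C_{\bH_c}\qquad\text{for every cell~$c$ of~$L_0$.}
\end{equation}
In particular, $g(L_0\times X)\subset X\setminus\Gamma o$.

\smallskip
\emph{Step~3: A cocycle.}
Let $\bar o\in M$ be the image of~$o$ and let
$\omega\in H^d(M,M\setminus\{\bar o\};\Q)$ be dual to the local
orientation. We pull it back along the map induced by~$g$ and obtain
\[ g^*\omega\in H^d\bigl(\Gamma\backslash(L\times X),\Gamma\backslash(L_0\times X);\Q\bigr). \]
The projection~$C_*(L\times X,L_0\times X)\to C_*(L,L_0)$ is a
quasi-isomorphism between complexes of free $\Q\Gamma$-modules in
non-negative degrees. It is therefore a $\Q\Gamma$-chain homotopy
equivalence. Hence, $g^*\omega$ is represented by the pullback of a
cocycle
\[ u\in\Hom_{\Q\Gamma}\bigl(C_d(L,L_0),\Q\bigr). \]
Since $E\times T\subset L_0$, we may view~$u$ as an invariant cocycle
on~$C_*(E)\otimes C_*(cT,T)$.

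\smallskip
\emph{Step~4: The cocycle detects the fundamental class.}
Let $O:=\bigcup_vO_v$ be as in Lemma~\ref{lem:cusps}. This set
misses~$\Gamma o$. Consider the functions
\[ \varrho_v:=\dist(\,\cdot\,,X\setminus O_v)\qquad\text{and}\qquad
   \varrho_*:=\max\bigl\{0,1-\dist(\,\cdot\,,X\setminus O)\bigr\}. \]
Their sum is locally finite and positive. After dividing by it, they
are the barycentric coordinates of a $\Gamma$-map~$\psi\colon X\to cT$,
where $\varrho_*$ belongs to the cone point.

Let $A\subset X$ be the union of the closed simplices that miss the
support of~$\varrho_*$. Then $A\subset O$ and~$\psi(A)\subset T$. The
support of~$\varrho_*$ is cocompact, so only finitely many simplices
of~$M$ are not contained in~$\Gamma\backslash A$. The sum of the
oriented $d$-simplices among them is a relative cycle
\[ z\in C_d(M,\Gamma\backslash A), \]
which represents the local orientation at~$\bar o$. Thus
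$\langle\omega,z\rangle=1$.

Let $f\colon X\to E$ be a cellular $\Gamma$-map, and define
\[ h\colon(X,A)\to(X,X\setminus\Gamma o),\qquad
   h(x):=g\bigl(f(x),\psi(x),x\bigr). \]
Let $x\in A$ and let $\tau:=\{v\mid x\in O_v\}$. The
point~$(f(x),\psi(x))$ lies in a closed cell~$e\times\tau$. Hence, it
lies in~$D_c$ for some face~$c=e'\times\tau'$ of this cell.
By~\eqref{eq:carrier}, we have $h(x)\in C_{\bP_{\tau'}}$. By
Lemma~\ref{lem:cusps}.2, also $x\in C_{\bP_{\tau'}}$. So the geodesic
from~$x$ to~$h(x)$ misses~$\Gamma o$.

The geodesic homotopy is therefore an equivariant homotopy of maps of
pairs between the identity and~$h$. Together with Step~3, this gives
\begin{equation}\label{eq:one}
  \bigl\langle(f,\psi)^*[u],z\bigr\rangle
  =\langle h^*\omega,z\rangle=\langle\omega,z\rangle=1.
\end{equation}

\smallskip
\emph{Step~5: Counting degrees.}
The map~$(f,\psi)$ is the composition of the diagonal
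with~$f\times\psi$. After equivariant cellular approximation, it
induces the chain map
\[ C_*(X,A)\xrightarrow{\ \Delta\ }C_*(X)\otimes C_*(X,A)
   \xrightarrow{\ f_*\otimes\psi_*\ }C_*(E)\otimes C_*(cT,T). \]
Suppose that $\hcat_{\Nd}\Gamma\leq d-r$. By Lemma~\ref{lem:char}, the
map~$f_*$ is $\Q\Gamma$-chain homotopic to a map~$f'_*$ that vanishes
in all degrees~$\geq d-r$. The complex~$C_*(cT,T)$ vanishes in all
degrees~$>r$. So $(f'_*\otimes\psi_*)\circ\Delta$ vanishes in
degree~$d$, and $(f,\psi)^*[u]=0$. This contradicts~\eqref{eq:one} and
completes the proof of Theorem~\ref{thm:arith}.\qed

\section{Lattices in semisimple Lie groups}\label{sec:lattices}

We prove Theorem~\ref{thm:C} in the following form.

\begin{thm}\label{thm:lattice}
  Let $\Gamma$ be a lattice in a connected semisimple linear Lie group
  without compact factors. Then
  \[ \hcat_{\Am}\Gamma=\amcat\Gamma=\vcd\Gamma+1. \]
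\end{thm}

\begin{proof}
  Some torsion-free subgroup of finite index in~$\Gamma$ is a
  product~$\Gamma_1\times\dots\times\Gamma_k$ of irreducible lattices in
  centre-free semisimple groups~\cite[Chapter~V]{Raghunathan}. We claim
  that $\hcat_{\Am}\Gamma_i\geq\cd\Gamma_i+1$ for each~$i$.

  Suppose first that the ambient group of~$\Gamma_i$ has real rank one.
  Then $\Gamma_i$ is the fundamental group of a compact aspherical
  manifold whose boundary components, if any, are aspherical and
  $\pi_1$-injective. So $\Gamma_i$ is a duality group~\cite{BE}. It acts
  as a non-elementary convergence group on the sphere at infinity, and
  Corollary~\ref{cor:conv} applies.

  Suppose now that the real rank is at least two. By Margulis'
  arithmeticity theorem~\cite[Chapter~IX]{Margulis}, a subgroup of finite
  index in~$\Gamma_i$ is isomorphic to an arithmetic subgroup of an
  almost $\Q$-simple group. The claim follows from
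  Theorem~\ref{thm:arith} and Lemma~\ref{lem:basic}.3.

  All~$\Gamma_i$ are of type~$\mathrm{FP}_\infty$. Parts (3) and~(4) of
  Lemma~\ref{lem:basic} thus give
  \[ \hcat_{\Am}\Gamma\geq\sum_{i=1}^k\cd\Gamma_i+1\geq\vcd\Gamma+1. \]

  Lacoste proved that every lattice in the isometry group of a symmetric
  space of non-compact type has a classifying space for proper actions
  whose dimension is its virtual cohomological
  dimension~\cite{Lacoste}. The group~$\Gamma$ maps with finite kernel
  onto such a lattice. So Remark~\ref{rem:upper}
  gives~$\amcat\Gamma\leq\vcd\Gamma+1$.
\end{proof}

\section{Maps of non-zero degree and minimal volume entropy}\label{sec:appl}

We now prove Corollary~\ref{cor:E}. Let $\Gamma$ and~$\nu$ be as in its
statement. By Corollary~\ref{cor:mcg} and Theorem~\ref{thm:lattice}, we
have $\hcat_{\Am}\Gamma=\amcat\Gamma=\nu+1$.

Let $Y$ be a connected CW-complex with fundamental group~$\Gamma$ and
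$(\nu-1)$-connected universal covering. Then the classifying
map~$Y\to B\Gamma$ is injective on~$H^\nu(\,\cdot\,;V)$ for all~$V$.
Lemma~\ref{lem:basic}.5 gives $\amcat Y\geq\nu+1$, and pulling back
covers from~$B\Gamma$ gives the reverse inequality. Hence,
\begin{equation}\label{eq:Y}
  \amcat Y=\nu+1.
\end{equation}

\subsection{The monotonicity problem}

The passage from cohomology classes to monotonicity follows the pattern
of~\cite[Section~6]{CLM} and~\cite{EM}.

\begin{proof}[Proof of Corollary~\ref{cor:E}.1]
  Closed manifolds have the homotopy type of CW-complexes, so
  $\amcat N=\nu+1$ by~\eqref{eq:Y}. Let $f\colon M\to N$ have non-zero
  degree. For every $\Q\Gamma$-module~$V$ and
  every~$\alpha\in H^\nu(N;V)$, we have
  \[ f_*\bigl(f^*\alpha\cap[M]\bigr)=\deg f\cdot\bigl(\alpha\cap[N]\bigr). \]
  By Poincar\'e duality, $f^*$ is injective. Applying
  Lemma~\ref{lem:basic}.5 to the composition~$M\to N\to B\Gamma$ shows
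  that~$\amcat M\geq\nu+1$.

  For the existence statement, let $k:=\max\{\nu,2\}$ and~$n\geq2k$. As
  $\Gamma$ is of type~$\mathrm F_\infty$, there is a finite simplicial
  complex of dimension at most~$k$ with fundamental group~$\Gamma$ and
  $(k-1)$-connected universal covering. As in~\cite[Section~4]{CLM}, we
  embed it into~$\R^{n+1}$ and let $N$ be the boundary of a regular
  neighbourhood~$W$. By general position, the inclusion~$N\to W$ induces
  isomorphisms on~$\pi_j$ for~$j\leq n-k-1$, and hence for~$j\leq k-1$.
\end{proof}

\subsection{Minimal volume entropy}

The minimal volume entropy of a finite $\nu$-dimensional simplicial
complex~$Y$ is the infimum, over all piecewise Riemannian metrics of
$\nu$-volume~$1$, of the exponential growth rate of balls in the
universal covering. We use the criterion of Babenko and
Sabourau~\cite{BabSab} (see also~\cite[Section~3]{BC}). It states that
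this infimum is positive if there is a~$\kappa>0$ with the following
property: For every simplicial map~$p$ from a subdivision of~$Y$ to a
complex of dimension less than~$\nu$, some component of a fibre of~$p$
has a $\pi_1$-image whose exponential growth rate is at least~$\kappa$
for every finite generating set.

\begin{proof}[Proof of Corollary~\ref{cor:E}.2]
  Let $Y$ be a complex as in the statement and let $p$ be a map as
  above. We cover the target of~$p$ by the open vertex stars of its
  barycentric subdivision, grouped by the dimension of the corresponding
  simplices. The preimages form a cover of~$Y$ by at most~$\nu$ open
  sets. Each component of one of these sets deformation retracts to a
  component of a fibre. By~\eqref{eq:Y}, some component of a fibre has
  non-amenable $\pi_1$-image, and this image is finitely generated.

  The finitely generated non-amenable subgroups of~$\Gamma$ have
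  exponential growth rates bounded below by a positive constant that
  depends only on~$\Gamma$. This is due to Mangahas for mapping class
  groups~\cite{Mangahas} and to Breuillard for linear
  groups~\cite{Breuillard}. So the criterion applies.
\end{proof}

\end{document}
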